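\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\qpr}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}
\title[Integrated density of states on nested fractals and carpets]
{Integrated density of states for Poissonian perturbations of subordinate Brownian motions on nested fractals and Sierpi\'nski carpets: existence and rate of convergence}
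\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integrated density of states exists for Poissonian perturbations of subordinate Brownian motions on nested fractals and Sierpi\'nski carpets. No labeling of vertices is needed, and the Laplace exponent of the subordinator is only assumed to be unbounded. On nested fractals we find the optimal rate of convergence, with a central limit theorem and a law of the iterated logarithm.

\bigskip
\noindent
2020 {\it MS Classification}: Primary 60H25, 82B44, 28A80; Secondary 47D08, 60F05, 60F15
\end{abstract}

\maketitle

\section{Introduction}

The integrated density of states (IDS) counts the energy levels of a disordered quantum system per unit volume. One restricts the random Hamiltonian to a bounded region, puts a unit mass at each eigenvalue, divides by the volume, and lets the region grow. In Euclidean space the resulting measures converge because of translation invariance and ergodicity; see \cite{CL} for Schr\"odinger operators and \cite{Ok} for generators of L\'evy processes.

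A fractal has no group of translations, and there the existence of the limit is a problem in itself. We study it for the operators
\[
H^\omega=\phi(-\mathcal L)+V^\omega,\qquad V^\omega(x)=\int W(x,y)\,\mu^\omega(\rd y),
\]
where $\mathcal L$ generates the Brownian motion on an unbounded fractal, $\phi$ is a Bernstein function, $\mu^\omega$ is a Poisson random measure and $W\geq0$ is a profile function.

The local case $\phi(\lambda)=\lambda$ was treated by Pietruska-Pa{\l}uba \cite{PP} for obstacles on the Sierpi\'nski gasket, and by Shima \cite{Sh} for obstacles and profiles of finite range on nested fractals. Kaleta and Pietruska-Pa{\l}uba \cite[Theorem 3.2]{KP} reached nonlocal operators and profiles of infinite range. They proved that on the gasket the Dirichlet and Neumann empirical measures converge vaguely, almost surely, to the same nonrandom limit. They assume bounded transition densities, a logarithmic moment of the subordinator, and three conditions on $W$: a Kato condition (W1), a decay condition (W2), and a monotonicity condition (W3) involving the maps that fold the gasket onto its cells.

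These maps come from a labeling of the vertices, and it is asked in \cite{KP} whether the IDS exists on fractals where no such labeling is available. Balsam, Kaleta, Olszewski and Pietruska-Pa{\l}uba have since extended the method to planar nested fractals with the good labeling property of \cite{KOP}, for alloy-type potentials in \cite{BKOP1} and for Poissonian ones in \cite{BKOP2}. The latter paper assumes that $\phi(\lambda)/\log\lambda\to\infty$ at infinity and that $\phi$ is comparable to a power near zero. This class of fractals contains neither the Lindstr{\o}m snowflake nor the Sierpi\'nski carpet, and these existence theorems give no rate of convergence.

Here we answer the question of \cite{KP} and make the convergence quantitative. Write $\Lambda_M$ for the normalized eigenvalue counting function, with either boundary condition, on the cell of volume $N^M$, and $\Lambda$ for its limit.
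\begin{enumerate}
\item[(1)] The IDS exists on all nested fractals and generalized Sierpi\'nski carpets (as defined in Example \ref{ex:spaces}), for every unbounded $\phi$ (Theorem \ref{th:main}). This is the whole range of $\phi$ for which the free finite-volume spectra are discrete. Condition (W1) is dropped and $W$ may take the value $+\infty$. Conditions (W2) and (W3) are replaced by weaker ones. Every nonincreasing radial profile has an IDS (Example \ref{ex:radial}).
\item[(2)] Consider a nested fractal of dimension $d$ and a profile that is the same in all cells of a given size, with tail mass $O(r^{-a})$ beyond distance $r$. If $a>d$, then $N^{M/2}(\Lambda_M-\Lambda)$ has a Gaussian limit in $L^2(0,E)$ for every $E$ and obeys a law of the iterated logarithm. The limit is nonzero under a mild positivity condition on $W$. If $a\leq d$, the error is at most $N^{-aM/(2d)}$ times a power of $M$ (Theorem \ref{th:rate}), and this exponent is optimal too (Example \ref{ex:sharp}).
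\item[(3)] The $L^2$ norm in (2) cannot be replaced by the supremum norm, however large $a$ is (Example \ref{ex:sharp}). Locally uniform convergence does hold for every $\phi$ if $W$ has a polynomial lower bound. It also holds, at the optimal rate, for the Brownian motion on nested fractals with profiles as in (2) of finite range (Theorem \ref{th:unif}). We do not know whether it holds for nonlocal operators with such profiles of finite range.
\end{enumerate}

Our proofs use neither folding nor Laplace transforms. They rest on a deterministic estimate, Proposition \ref{prop:key}. On a nested fractal it says that cutting a cell of level $M$ into its subcells moves the eigenvalues below $E$ by at most $e^{-q}$, after a shift of their indices by $O(q^\kappa)$, for every $q\geq M$. This holds whatever the potential and however heavy the jumps. Killing a diffusion outside a neighbourhood in order to bound singular values is an idea of Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c \cite{HKNSV}. We combine it with a low-rank approximation of the long jumps. The counting function is then almost additive, a property used to obtain uniform convergence on lattices in \cite{LMV}. Central limit theorems for counting functions are known in other settings, for instance for the Anderson model in the localized regime \cite{GK}.

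Section \ref{sec:basic} introduces the spaces, the semigroups and the potentials. Section \ref{sec:conv} contains the deterministic estimate and the three theorems. In Section \ref{sec:ex} we recover \cite[Theorem 3.2]{KP}, treat radial profiles and give the counterexamples.

\section{Definitions and preliminary results}\label{sec:basic}

We fix an arbitrary energy $E>0$. The positive constants $c,C,\kappa$ may change from line to line. They may depend on the space, on $\phi$ and $E$, and on the profile and the intensity of the Poissonian potential, but on nothing else. For functions of the energy, $\|\cdot\|_p$ is the norm of $L^p(0,E)$ and $\|\cdot\|_\infty$ is the supremum over $[0,E]$.

\subsection{Self-similar spaces and their diffusions}
Let $\Psi_i(x)=x/L+z_i$, $i=1,\dots,N$, be maps of a Euclidean space that satisfy the open set condition, with $L>1$, $N\geq2$ and $z_1=0$. Let $\cK_0$ be their attractor, and put
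\[
\cK_M=L^M\cK_0,\qquad \cK=\cK_\infty=\bigcup_{M\geq0}\cK_M,\qquad d=\frac{\log N}{\log L}.
\]
The $d$-dimensional Hausdorff measure $m$ on $\cK$ is normalized by $m(\cK_M)=N^M$. Balls of radius $r$ have measure at most $Cr^d$.

An \emph{$M$-cell} is a set $L^{M+j}\Psi_{i_1}\cdots\Psi_{i_j}(\cK_0)$ with $j\geq0$. It is a translate of $\cK_M$ and a union of $N$ cells of level $M-1$, its \emph{children}. We write $\cT_k^M$ for the family of $k$-cells in $\cK_M$. For $B\subset\cK$, let $\langle B\rangle$ be the number of $0$-cells meeting $B$, and let $B^r$ be the open $r$-neighbourhood of $B$. By the open set condition, a ball of radius $r\geq1$ meets at most $Cr^d$ cells of level $0$, and
\begin{equation}\label{eq:nbhd}
m(B^r)\leq Cr^d\langle B\rangle,\qquad r\geq1.
\end{equation}

We are given a nonempty closed set $\partial\cK_0\subset\cK_0$ with $\partial\cK_0\subset\bigcup_i\Psi_i(\partial\cK_0)$. Its copy in a cell $\Delta$ is denoted by $\partial\Delta$, and
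\[
\Delta^\circ=\Delta\setminus\partial\Delta,\qquad \Delta[r]=\{x\in\Delta:\dist(x,\cK\setminus\Delta^\circ)\leq r\}.
\]
The next two assumptions are in force throughout.

\begin{assumption}\label{as:geom}
Distinct $M$-cells $\Delta,\Delta'$ satisfy $\Delta\cap\Delta'\subset\partial\Delta$. There is $\theta\in[0,d)$ such that for every $M$-cell $\Delta$,
\begin{equation}\label{eq:collar}
\langle\Delta[r]\rangle\leq Cr^{d-\theta}L^{\theta M},\qquad r\geq1,\ M\geq 0.
\end{equation}
\end{assumption}

In particular, $\Delta^\circ$ is open in $\cK$, and $m(\partial\Delta)=0$ by scaling.

\begin{assumption}\label{as:diff}
For $M\in\{0,1,\dots,\infty\}$ there is a conservative $m$-symmetric diffusion $Z^M$ on $\cK_M$ whose transition density satisfies, with fixed $d_w,\gamma>0$,
\begin{equation}\label{eq:hk}
g_M(s,x,y)\leq C(s\wedge L^{d_wM})^{-d/d_w}\exp\big(-c(|x-y|s^{-1/d_w})^\gamma\big).
\end{equation}
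Put $Z=Z^\infty$. For each $k$-cell $\Delta\subset\cK_M$, the process $Z^M$ killed on leaving $\Delta^\circ$ is a translate of $Z$ killed on leaving $\cK_k^\circ$.
\end{assumption}

Integrating \eqref{eq:hk} and using the strong Markov property gives the usual exit time estimate. If $h_p=C_0p^{1/\gamma}$ with $C_0\geq1$ large enough, then for each $Y=Z^M$,
\begin{equation}\label{eq:exit}
\pr_x\Big[\sup_{u\leq s}|Y_u-x|\geq h_ps^{1/d_w}\Big]\leq e^{-2p},\qquad s>0,\ p\geq1.
\end{equation}
(For $s>L^{d_wM}$ the event is empty.)

\begin{example}\label{ex:spaces}
(1) \emph{Nested fractals.} Suppose that the maps $\Psi_i$ above generate a nested fractal in the sense of \cite{Lin}, in any dimension, and let $\partial\cK_0$ be its finite set of vertices (essential fixed points). Let $Z^M$ be the Brownian motion on $\cK_M$, with the same time scale for all $M$. On the gasket it is the reflected process used in \cite{KP}. The bound \eqref{eq:hk} follows by scaling from \cite{Kum}; see also \cite[Section 8]{Bar}. The rest of Assumption \ref{as:diff} holds because the Dirichlet form is a sum of identical forms on the $k$-cells.

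We check \eqref{eq:collar} with $\theta=0$. A vertex fixed by $\Psi_i$ lies in no $\Psi_j(\cK_0)$ with $j\neq i$. Otherwise it would lie in all the sets $\Psi_i^n\Psi_j(\cK_0)$, hence in arbitrarily many cells of equal size, contrary to the open set condition. So a cell is invariant, near each of its vertices, under the dilation by $L$ about that vertex. Two children $D,D'$ of one cell meet only in common vertices. By this invariance and compactness,
\[
\dist(x,\partial D)\leq C|x-y|,\qquad x\in D,\ y\in D'.
\]
Also, a vertex of $D$ is either a vertex of a given $M$-cell $\Delta\subset D$ or lies at distance at least $cL^M$ from it. Thus $\dist(x,\partial\Delta)\leq C\dist(x,\partial D)$ on $\Delta$. It follows that $\Delta[r]\subset(\partial\Delta)^{Cr}$, which gives \eqref{eq:collar}.

(2) \emph{Generalized Sierpi\'nski carpets} \cite{BB,BBKT}. Let $\partial\cK_0$ be the part of $\cK_0$ on the boundary of the unit cube. The Brownian motions on the bounded and unbounded carpets are invariant under local isometries and satisfy \eqref{eq:hk} with $\gamma=d_w/(d_w-1)$, by \cite{BB,BBKT}. Suppose that $N_\partial$ of the $N$ subcubes touch a given face. If $r<L^j\leq L^M$, then $\Delta[r]$ is covered by $CN_\partial^{M-j}$ cells of level $j$. So \eqref{eq:collar} holds with $\theta=\log N_\partial/\log L$.
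\end{example}

\subsection{Subordination and nonrandom Feynman--Kac semigroups}
Let $S$ be a subordinator, independent of the diffusions, with Laplace exponent
\[
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\varrho(\rd s)
\]
(see \cite{SSV}). \emph{We assume only that $\phi$ is unbounded}, that is, $S_t>0$ almost surely for $t>0$. For bounded $\phi$ the free operators are bounded, so their spectra are not discrete.

Let $M<\infty$. A \emph{system on $\cK_M$} is a triple $(Y,F,V)$, where $Y\in\{Z,Z^M\}$, $F\subset\cK$ is closed, and $V:\cK_M\to[0,\infty]$ is Borel. We set $V=\infty$ outside $\cK_M$. With $\tau_F=\inf\{u\geq0:Y_u\in F\}$, put
\begin{equation}\label{eq:FK}
T_tf(x)=\ex_x\Big[e^{-\int_0^tV(Y_{S_u})\,\rd u}f(Y_{S_t});\ \tau_F>S_t\Big].
\end{equation}
This is a semigroup of symmetric contractions on $L^2(m)$, as one sees by truncating $V$ and using monotone convergence. It does not change if $V$ is modified on an $m$-null set.

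The semigroup need not be strongly continuous at zero. However, the operators $T_t$ are nonnegative definite and decrease in $t$, so $T_t=T_1^t$, first for dyadic and then for all $t>0$. Hence $T_t=e^{-tH}\Pi$, where $\Pi$ is the orthogonal projection onto a subspace of $L^2(\cK_M\setminus F)$ and $H\geq0$ is self-adjoint on that subspace. The \emph{counting function} of the system is $n(\lambda)=\operatorname{rank}\1_{(-\infty,\lambda]}(H)$.

We denote the counting functions of the systems
\[
(Z,\emptyset,V),\quad (Z^M,\emptyset,V),\quad (Z,\partial\cK_M,V)\qquad\text{by}\qquad n_M^{\mathsf D}(V),\quad n_M^{\mathsf N}(V),\quad n_{\cK_M}(V).
\]
The function $n_\Delta(V)$ is defined in the same way for any cell $\Delta$. By translation, what we prove for $n_{\cK_M}$ holds for all $M$-cells. Since paths are right-continuous, an infinite potential outside $\cK_M$ amounts to killing $Z_{S_t}$ when it leaves $\cK_M$. So $n_M^{\mathsf D}$ and $n_M^{\mathsf N}$ count the eigenvalues of the Dirichlet and Neumann operators of \cite{KP}. The symbol $\#$ stands for either $\mathsf D$ or $\mathsf N$.

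The operators $T_t$ need not be Hilbert--Schmidt. The following lemma replaces that property.

\begin{lemma}\label{lm:basic}
Let $n,n'$ be the counting functions of $(Y,F,V)$ and $(Y,F,V+U)$, where $U\geq0$. Then
\[
n(E)\leq Cm(\cK_M\setminus F),\qquad n'\leq n,\qquad \|n-n'\|_1\leq C\int_{\cK_M}U\,\rd m.
\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $\pr[S_1\leq\delta]\leq e^{-E}/2$. Write $T=T_1=T'+T''$, splitting the expectation \eqref{eq:FK} according to whether $S_1\leq\delta$ or $S_1>\delta$. The norm of $T'$ on $L^2$ and on $L^\infty$ is at most $e^{-E}/2$. By \eqref{eq:hk}, $T''$ has a bounded kernel and $\|T''\|_{L^2\to L^\infty}\leq C$.

Let $P=\1_{[0,E]}(H)\Pi$. On its range $\|T^{-1}\|\leq e^E$. Iterating $P=(T'+T'')T^{-1}P$ gives
\[
P=\sum_{j\geq0}(T')^jT''T^{-j-1}P,
\]
so $\|P\|_{L^2\to L^\infty}\leq C$. Therefore every orthonormal family $(u_j)$ in the range of $P$ satisfies
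\begin{equation}\label{eq:dens}
\sum_j|u_j(x)|^2\leq C\quad\text{for a.e. }x.
\end{equation}
Integration proves the first claim.

If $U$ is bounded, the Dyson expansion shows that the second system has the operator $H+\Pi U\Pi$. So $n'\leq n$. Take for $u_j$ the eigenfunctions of $H$ with eigenvalues $\lambda_j\leq E$. The variational principle and \eqref{eq:dens} give
\[
\|n'\|_1=\tr(E-H-\Pi U\Pi)_+\geq\sum_j\big(E-\lambda_j-\langle u_j,Uu_j\rangle\big)\geq\|n\|_1-C\int_{\cK_M} U\,\rd m.
\]
For general $U$, apply this to $U\wedge k$ and let $k\to\infty$. The parts $T''$ converge in Hilbert--Schmidt norm by dominated convergence, and the parts $T'$ are uniformly small when $\delta$ is small. So the operators $T$ converge in norm and the eigenvalues converge.
\end{proof}

\begin{definition}
An operator is \emph{$(\varepsilon,R)$-small} if it is within $\varepsilon$, in operator norm, of an operator of rank at most $R$. Two counting functions are \emph{$(\varepsilon,R)$-close} if
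\[
n(\lambda)\leq n'(\lambda+\varepsilon)+R\quad\text{and}\quad n'(\lambda)\leq n(\lambda+\varepsilon)+R\qquad\text{for all }\lambda\leq E.
\]
\end{definition}

By the min--max principle, a self-adjoint $(\varepsilon,R)$-small perturbation leads to $(\varepsilon,R)$-close counting functions. When we chain such relations, the parameters add up and we use the intermediate ones with a larger $E$.

Suppose that two systems on $\cK_M$ have $(\varepsilon,R)$-close counting functions, with $\varepsilon\leq1$. Put $\eta(\lambda)=(n+n')(\lambda+\varepsilon)-(n+n')(\lambda)$. By Lemma \ref{lm:basic},
\begin{equation}\label{eq:closeLp}
|n-n'|\leq R+\eta\ \text{ on }[0,E],\qquad \|\eta\|_1\leq CN^M\varepsilon,\qquad\|\eta\|_2\leq CN^M\sqrt\varepsilon.
\end{equation}

\subsection{Random potentials}
Let $\mu$ be a Poisson random measure on $\cK$ with intensity $\nu m$, $\nu>0$. We write $\qpr$ for its law and $\E$ for the expectation. Given a Borel profile $W:\cK\times\cK\to[0,\infty]$, put
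\[
V^\omega(x)=\int_\cK W(x,y)\,\mu(\rd y),\qquad V_\Delta(x)=\int_\Delta W(x,y)\,\mu(\rd y).
\]
The empirical measures $l_M^\#$ on $[0,\infty)$ are defined by
\[
l^\#_M([0,\lambda])=\Lambda_M^\#(\lambda)=N^{-M}n_M^\#(V^\omega)(\lambda).
\]
We compare them with the functions $\xi_\Delta=n_\Delta(V_\Delta)$, which are independent for distinct cells of one level. All these objects are measurable in $\omega$, because the matrix elements of $T_1$ are.

Our first condition concerns the tails
\[
w(r)=\sup_x\int_{|x-y|>r}W(x,y)\,m(\rd y),\qquad w^*(r)=\sup_y\int_{|x-y|>r}W(x,y)\,m(\rd x).
\]
\begin{itemize}
\item[\textbf{(T)}] $w(r)\to0$ as $r\to\infty$. In addition, $\int^\infty w(r)\,\rd r/r<\infty$ or $w^*(r)<\infty$ for some $r$.
\end{itemize}
For symmetric $W$ this just says that $w(r)\to0$.

For $U\geq0$ on a $k$-cell $\Delta$, let
\[
[U]_\Delta=N^{-k}\sum_{D}\Big(1\wedge\int_DU\,\rd m\Big),
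\]
where $D$ runs over the $0$-cells in $\Delta$. This quantity is subadditive and concave in $U$. An isometry $\iota:\cK_k\to\Delta$ is \emph{admissible} if it preserves cells and their boundaries and carries $Z$ killed on leaving $\cK_k^\circ$ to $Z$ killed on leaving $\Delta^\circ$. The translation is always admissible. Our second condition, in which $\infty-\infty=0$, is
\begin{itemize}
\item[\textbf{(H)}] $\displaystyle\delta_k:=\sup_\Delta\,\inf_\iota\Big[\int_{\cK_k}\big(W(\cdot,y)-W(\iota\,\cdot,\iota y)\big)_+\,m(\rd y)\Big]_{\cK_k}\to0$ as $k\to\infty$.
\end{itemize}
Here $\Delta$ runs over the $k$-cells and $\iota$ over the admissible isometries onto $\Delta$.

We call $W$ \emph{homogeneous} if there is $k_0\geq1$ such that every cell of level $k\geq k_0$ has an admissible $\iota$ with $W(\iota x,\iota y)=W(x,y)$ a.e.\ on $\cK_k\times\cK_k$. Homogeneous profiles satisfy \textbf{(H)}.

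\section{Convergence}\label{sec:conv}

\subsection{Comparison of boundary conditions}
We first estimate the effect of additional killing and of an arbitrary change of the potential on a given set.

\begin{proposition}\label{prop:key}
Let $F\subset B\subset\cK_M$ be closed sets. Let $(Y,F_0,V)$ and $(Y,F_0\cup F,V')$ be systems on $\cK_M$ with $V=V'$ outside $B$. Then for every $q\geq1$ their counting functions are $(e^{-q},R)$-close, with
\begin{equation}\label{eq:R}
R=Cq^\kappa\big(\langle B\rangle+(M+1)\langle F\rangle\big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $q$ is large. Put $t=q$ and $p=(E+3)q$. Call an operator \emph{negligible} if it is $(Ce^{-p},R)$-small with $R$ of the form \eqref{eq:R}.

We use the following consequence of the Cauchy--Schwarz inequality and the invariance of $m$. Let $\zeta$ be a random time independent of $Y$, and suppose that for $x\in O$ we have $|Af(x)|\leq\ex_x[|f(Y_\zeta)|;\Gamma]$ and $\pr_x[\Gamma]\leq\varepsilon^2$. Then
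\begin{equation}\label{eq:CS}
\|\1_OA\|\leq\varepsilon.
\end{equation}

\emph{Step 1: the diffusion.} Let $P_s$ and $P_s'$ be the semigroups of $Y$ killed on $F_0$ and on $F_0\cup F$. Let $1\leq s\leq L^{d_wM}$, let $O$ be a bounded Borel set, and let $O'$ be its neighbourhood of radius $h_ps^{1/d_w}$. We claim that
\begin{equation}\label{eq:step1}
\1_OP_s\ \text{ and }\ \1_OP'_s\quad\text{are}\quad\big(2e^{-p},\,Cm(O')(p/s)^{d/d_w}\big)\text{-small}.
\end{equation}
Let $\widehat P_s$ be obtained from $P_s$ by also killing $Y$ outside $O'$. By \eqref{eq:exit} and \eqref{eq:CS}, $\|\1_O(P_s-\widehat P_s)\|\leq e^{-p}$. By \eqref{eq:hk}, the number of eigenvalues of $\widehat P_s$ above $e^{-p}$ is at most
\[
e^2\|\widehat P_{s/p}\|_{HS}^2\leq Cm(O')(p/s)^{d/d_w}.
\]
The same argument applies to $P_s'$.

\emph{Step 2: the long jumps.} Put
\[
c_0=\varrho((1,\infty)),\qquad J=\int_{(1,\infty)}P_s\,\varrho(\rd s),\qquad J'=\int_{(1,\infty)}P'_s\,\varrho(\rd s).
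\]
We show that $\1_{\cK_M}(J-J')$ is negligible. We may assume $F\neq\emptyset$. Let $j$ be the largest integer with $2^j\leq L^{d_wM}$. Set $I_i=(2^i,2^{i+1}]$ for $0\leq i<j$, and $I_j=(2^j,\infty)$. For $i<j$ let $O_i$ be the neighbourhood of $F$ of radius $h_p2^{(i+1)/d_w}$, and let $O_j=\cK_M$. By \eqref{eq:exit} and \eqref{eq:CS},
\[
\|\1_{\cK_M\setminus O_i}(P_s-P_s')\|\leq e^{-p},\qquad s\in I_i.
\]
On $O_i$ we factor
\[
\1_{O_i}\int_{I_i}P_s\,\varrho(\rd s)=\1_{O_i}P_{2^i}\int_{I_i}P_{s-2^i}\,\varrho(\rd s).
\]
Apply \eqref{eq:step1} with $O=O_i$ and $s=2^i$. We have $m(O')\leq Ch_p^d2^{id/d_w}\langle F\rangle$, by \eqref{eq:nbhd} if $i<j$ and because $L^M\leq C2^{j/d_w}$ if $i=j$. So the last operator is $(2e^{-p}\varrho(I_i),Cq^\kappa\langle F\rangle)$-small, and so is its analogue for $P'$. Summing over the $j+1\leq C(M+1)$ values of $i$ proves the claim.

\emph{Step 3: the short jumps.} Let $S^0$ be $S$ with the jumps larger than $1$ removed. Its Laplace exponent is still unbounded, and $\ex e^{S^0_t}=e^{c_1t}$ with $c_1<\infty$. Hence $\pr[S^0_t>(c_1+2)p]\leq e^{-2p}$. With $r=h_p((c_1+2)p)^{1/d_w}$, we obtain
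\begin{equation}\label{eq:short}
\pr_x\Big[\sup_{u\leq S_t^0}|Y_u-x|\geq r\Big]\leq2e^{-2p}.
\end{equation}
From now on $O=B^r$. Let $Q_s,Q_s'$ be the semigroups \eqref{eq:FK} of our two systems with $S^0$ in place of $S$. Their path functionals agree unless $Y$ visits $B$. By \eqref{eq:CS} and symmetry,
\begin{equation}\label{eq:far}
\|\1_{O^c}(Q_s-Q'_s)\|=\|(Q_s-Q_s')\1_{O^c}\|\leq2e^{-p},\qquad0<s\leq t.
\end{equation}

Let $\widehat Q_s$ be obtained from $Q_s$ by also killing $Y$ outside $B^{2r}$. Then $\|\1_O(Q_t-\widehat Q_t)\|\leq2e^{-p}$ by \eqref{eq:short}. Apply Lemma \ref{lm:basic} to $S^0$ and the energy $E+3$. It shows that $\widehat Q_t$ has at most $Cm(B^{2r})\leq Cq^\kappa\langle B\rangle$ eigenvalues above $e^{-(E+3)t}=e^{-p}$. Thus $\1_OQ_t$ is negligible, and likewise $\1_OQ'_t$. Together with \eqref{eq:far}, this shows that $Q_t-Q_t'$ is negligible.

\emph{Step 4: combining the two parts.} Write $Q_s=e^{-sA}\Pi$ and $Q'_s=e^{-sA'}\Pi'$. For any bounded symmetric operator $X$, the Dyson expansion reads
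\begin{equation}\label{eq:dyson}
e^{-t(A+c_0-\Pi X\Pi)}\Pi=e^{-c_0t}\sum_{k\geq0}\int_{t_0+\dots+t_k=t}Q_{t_0}XQ_{t_1}\cdots XQ_{t_k}\,\rd t_1\cdots\rd t_k,
\end{equation}
where all $t_i>0$. The process $S-S^0$ is compound Poisson with rate $c_0$ and is independent of $S^0$. Conditioning on its jump times shows that for $X=J$ the right side of \eqref{eq:dyson} equals $T_t$. So the operators of the two systems are
\[
H=A+c_0-\Pi J\Pi,\qquad H'=A'+c_0-\Pi'J'\Pi'.
\]
Let $\widetilde H,\widetilde H'$ be obtained by replacing both $J$ and $J'$ with $\widetilde J=\1_{O^c}J\1_{O^c}$. The operator $J$ is $P_1$ times an operator of norm at most $c_0$. Hence $\1_OJ$ is negligible by \eqref{eq:step1}, and so is $J-\widetilde J=\1_OJ+\1_{O^c}J\1_O$. Since $\Pi'=\Pi'\1_{\cK_M}$, Step 2 now shows that both $H-\widetilde H$ and $H'-\widetilde H'$ are negligible.

It remains to compare $\widetilde H$ with $\widetilde H'$. Subtract their expansions \eqref{eq:dyson}. The term $k=0$ is negligible by Step 3. For $k\geq1$, telescoping gives $k+1$ products. Each contains one factor $Q_{t_i}-Q'_{t_i}$, and this factor stands next to some $\widetilde J$, hence next to $\1_{O^c}$. By \eqref{eq:far}, the terms with $k\geq1$ have total norm at most
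\[
2e^{-p}e^{-c_0t}\sum_{k\geq1}(k+1)\frac{(c_0t)^k}{k!}\leq2(1+c_0t)e^{-p}.
\]
So $e^{-t\widetilde H}\Pi-e^{-t\widetilde H'}\Pi'$ is $(Cte^{-p},R)$-small. For $\lambda\leq E+1$ and large $t$,
\[
e^{-t\lambda}-Cte^{-p}\geq e^{-t\lambda}(1-Cte^{-2t})\geq\exp\big(-t(\lambda+2Ce^{-2t})\big).
\]
By the min--max principle for these two compact operators, the counting functions of $\widetilde H$ and $\widetilde H'$ are $(2Ce^{-2q},R)$-close up to the energy $E+1$. The three shifts add up to at most $e^{-q}$ when $q$ is large.
\end{proof}

\begin{corollary}\label{cor:dec}
Let $q\geq M\geq1$ and $V:\cK_M\to[0,\infty]$. Any two of the functions
\[
n_M^{\mathsf D}(V),\qquad n_M^{\mathsf N}(V),\qquad n_{\cK_M}(V),\qquad\sum_{\Delta\in\cT^M_{M-1}}n_\Delta(V)
\]
are $(e^{-q},Cq^\kappa L^{\theta M})$-close, and their distance in $L^2(0,E)$ is at most $CM^\kappa L^{\theta M}$. If $n$ is one of the first three functions and $1\leq k<M$, then
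\begin{equation}\label{eq:iter}
N^{-M}\Big\|n-\sum_{\Delta\in\cT_k^M}n_\Delta(V)\Big\|_2\leq Ck^\kappa L^{(\theta-d)k}.
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:key} with $F_0=\emptyset$, $V'=V$, and $B=F$ equal to $\partial\cK_M$ or to the union of the boundaries of the children of $\cK_M$. Then $\langle F\rangle\leq CL^{\theta M}$. By Assumption \ref{as:diff}, for both $Y=Z$ and $Y=Z^M$ the system $(Y,F,V)$ has the third or the fourth counting function, respectively. This proves closeness. The $L^2$ bound is \eqref{eq:closeLp} with $q=CM$. Applying it in all cells of levels $j=M,\dots,k+1$ bounds the left side of \eqref{eq:iter} by $C\sum_{j>k}N^{-j}j^\kappa L^{\theta j}$.
\end{proof}

\begin{corollary}\label{cor:cont}
For every $k$-cell $\Delta$ and all $V,U:\Delta\to[0,\infty]$,
\[
\|n_\Delta(V)-n_\Delta(V+U)\|_1\leq CN^k[U]_\Delta^{1/2}.
\]
\end{corollary}

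\begin{proof}
We may assume that $\delta=[U]_\Delta>0$. Let $B$ be the union of the $0$-cells of $\Delta$ on which the integral of $U$ exceeds $1$. Then $\langle B\rangle\leq C\delta N^k$ and $\int_{\Delta\setminus B}U\,\rd m\leq\delta N^k$. By Lemma \ref{lm:basic}, adding $U\1_{B^c}$ changes the counting function by at most $C\delta N^k$ in $L^1$. By Proposition \ref{prop:key} with $F=\emptyset$ and by \eqref{eq:closeLp}, adding $U\1_B$ changes it by at most $CN^k(q^\kappa\delta+e^{-q})$. Take $q=1+\log(1/\delta)$.
\end{proof}

\subsection{Self-averaging}
Put
\[
\bar\Lambda_{M,k}=N^{-M}\sum_{\Delta\in\cT_k^M}\E\xi_\Delta,\qquad\bar\Lambda_M=\bar\Lambda_{M,M}=N^{-M}\E\xi_{\cK_M}.
\]
The next result needs no homogeneity of the profile.

\begin{proposition}\label{prop:self}
Assume {\rm\textbf{(T)}}. Then $\sup_{M>k}\|\bar\Lambda_M-\bar\Lambda_{M,k}\|_1\to0$ as $k\to\infty$. Moreover, almost surely, $\|\Lambda_M^\#-\bar\Lambda_M\|_1\to0$ as $M\to\infty$.
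\end{proposition}

\begin{proof}
Let $V^{>r}(x)=\int_{|x-y|>r}W(x,y)\,\mu(\rd y)$. Then $\E[V^{>r}]_{\cK_M}\leq\nu w(r)$. We first show that for each large $r$,
\begin{equation}\label{eq:tail}
\limsup_{M\to\infty}\,[V^{>r}]_{\cK_M}\leq\nu w(r)\qquad\text{a.s.}
\end{equation}

Suppose that $w^*(r)<\infty$. We have
\[
[V^{>r}]_{\cK_M}\leq N^{-M}\int_{\cK_M}V^{>r}\,\rd m=\int f_M\,\rd\mu,
\]
where $0\leq f_M\leq N^{-M}w^*(r)$ and $\int f_M\,\rd m\leq w(r)$. The variance of the right side is $\nu\int f_M^2\,\rd m\leq\nu N^{-M}w^*(r)w(r)$. So \eqref{eq:tail} follows from Chebyshev's inequality and the Borel--Cantelli lemma.

Suppose instead that $\int^\infty w(r)\,\rd r/r<\infty$. As in \cite{KP}, we cut the profile at a growing distance, here $r_M=L^{M/2}$. The series $\sum_M\E[V^{>r_M}]_{\cK_M}$ converges, so $[V^{>r_M}]_{\cK_M}\to0$ a.s. Let $U$ be the part of the potential with $r<|x-y|\leq r_M$. Then $[U]_{\cK_M}$ is an average of $N^M$ variables with values in $[0,1]$, each independent of all but $Cr_M^d$ of the others. Its mean is at most $\nu w(r)$ and its variance at most $CN^{-M/2}$. This again gives \eqref{eq:tail}.

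Now fix a large $k$. In the interior of each $k$-cell $\Delta$, let $U_k$ be the potential created by the points outside $\Delta$. Outside $\Delta[r]$ we have $U_k\leq V^{>r}$. Taking $r=L^{k/2}$ and using \eqref{eq:collar} and \eqref{eq:tail}, we see that both $\sup_{M>k}\E[U_k]_{\cK_M}$ and, almost surely, $\limsup_M[U_k]_{\cK_M}$ are at most
\begin{equation}\label{eq:Uk}
CL^{(\theta-d)k/2}+\nu w(L^{k/2}),
\end{equation}
which tends to zero as $k\to\infty$. By \eqref{eq:iter}, Corollary \ref{cor:cont} and concavity of the square root, for $n=n_M^\#(V^\omega)$ and for $n=\xi_{\cK_M}$,
\[
N^{-M}\Big\|n-\sum_{\Delta\in\cT_k^M}\xi_\Delta\Big\|_1\leq Ck^\kappa L^{(\theta-d)k}+C[U_k]_{\cK_M}^{1/2}.
\]
Taking expectations with $n=\xi_{\cK_M}$ proves the first claim. The functions $\xi_\Delta$, $\Delta\in\cT_k^M$, are independent and bounded by $CN^k$ on $[0,E]$. Hence
\[
\E\Big\|N^{-M}\sum_{\Delta\in\cT_k^M}\xi_\Delta-\bar\Lambda_{M,k}\Big\|_2^2\leq CN^{k-M},
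\]
which is summable in $M$. Letting $M\to\infty$ and then $k\to\infty$ proves the second claim.
\end{proof}

\subsection{Existence of the IDS}

\begin{theorem}\label{th:main}
Let $\cK$ be a nested fractal, a generalized Sierpi\'nski carpet, or any other space satisfying Assumptions \ref{as:geom} and \ref{as:diff}. Let $\phi$ be unbounded, and let $W:\cK\times\cK\to[0,\infty]$ satisfy {\rm\textbf{(T)}} and {\rm\textbf{(H)}}. Then there is a nonrandom Radon measure $l$ on $[0,\infty)$ such that, $\qpr$-almost surely, both $l_M^{\mathsf D}$ and $l_M^{\mathsf N}$ converge vaguely to $l$.
\end{theorem}

\begin{proof}
Let $\Delta$ be a $k$-cell and $\iota:\cK_k\to\Delta$ an admissible isometry. On $\cK_k$ put
\[
V^\iota(x)=\int_{\cK_k}W(\iota x,\iota y)\,\mu(\rd y),\qquad U(x)=\int_{\cK_k}\big(W(x,y)-W(\iota x,\iota y)\big)_+\,\mu(\rd y).
\]
Then $\xi_\Delta$ has the law of $n_{\cK_k}(V^\iota)$. Since $V_{\cK_k}\leq V^\iota+U$, we have $\xi_{\cK_k}\geq n_{\cK_k}(V^\iota+U)$. Corollary \ref{cor:cont} and Jensen's inequality give $\|(\E\xi_\Delta-\E\xi_{\cK_k})_+\|_1\leq CN^k\delta_k^{1/2}$. Averaging over $\Delta$ and using Proposition \ref{prop:self}, we get
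\[
\sup_{M>k}\|(\bar\Lambda_M-\bar\Lambda_k)_+\|_1\to0\qquad\text{as }k\to\infty.
\]
In particular the bounded sequence $\|\bar\Lambda_M\|_1$ has $\limsup\leq\liminf$, so it converges. The identity
\[
\|\bar\Lambda_M-\bar\Lambda_k\|_1=2\|(\bar\Lambda_M-\bar\Lambda_k)_+\|_1+\|\bar\Lambda_k\|_1-\|\bar\Lambda_M\|_1
\]
then shows that $(\bar\Lambda_M)$ is a Cauchy sequence in $L^1(0,E)$.

As $E$ is arbitrary, there is a finite, nondecreasing, right-continuous $\Lambda$ with $\bar\Lambda_M\to\Lambda$ in $L^1_{\rm loc}[0,\infty)$. By Proposition \ref{prop:self}, almost surely $\Lambda_M^\#\to\Lambda$ in the same sense. For monotone functions this implies convergence at every continuity point $\lambda>0$ of $\Lambda$. So $l_M^\#$ converges vaguely to the measure defined by $l([0,\lambda])=\Lambda(\lambda)$.
\end{proof}

\subsection{Rate of convergence and fluctuations}
In this subsection $W$ is homogeneous and $w(r)=O(r^{-a})$ as $r\to\infty$, for some $a>0$. Then \textbf{(T)} and \textbf{(H)} hold. Put
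\[
\vartheta=\max(\theta,\,d-a/2)<d.
\]
For a cell $\Delta$ of level $j>k_0$, let $D_\Delta=\xi_\Delta-\sum_{\Delta'}\xi_{\Delta'}$, the sum being over its children. For fixed $j$ the functions $D_\Delta$ are independent and identically distributed, and so are the functions $\xi_\Delta$ of a fixed level $k\geq k_0$. By telescoping,
\begin{equation}\label{eq:tele}
\xi_{\cK_M}=\sum_{\Delta\in\cT_k^M}\xi_\Delta+\sum_{j=k+1}^M\ \sum_{\Delta\in\cT_j^M}D_\Delta,\qquad k_0\leq k<M.
\end{equation}

\begin{lemma}\label{lm:incr}
For $M>k_0$,
\[
\big(\E\|D_{\cK_M}\|_2^2\big)^{1/2}+\big(\E\|n_M^\#(V^\omega)-\xi_{\cK_M}\|_2^2\big)^{1/2}\leq CM^\kappa L^{\vartheta M}.
\]
\end{lemma}

\begin{proof}
By Corollary \ref{cor:dec} it suffices to prove the following. If $\Delta$ is a $k$-cell, $k\geq1$, and $U$ is the potential created by the Poisson points in a subset of $\cK\setminus\Delta$, then
\begin{equation}\label{eq:outside}
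\big(\E\|n_\Delta(V_\Delta)-n_\Delta(V_\Delta+U)\|_2^2\big)^{1/2}\leq Ck^\kappa L^{\vartheta k}.
\end{equation}
Fix $i_0\geq0$ such that $w(L^i)\leq CL^{-ai}$ for $i\geq i_0$, and put $B_i=\Delta[L^i]$. We add $U$ first on $B_{i_0}$ and then successively on the sets $B_i\setminus B_{i-1}$. This exhausts $\Delta$ at some $i\leq k+C$.

Let $f_i\geq0$ be the decrease of the counting function in step $i$. By Proposition \ref{prop:key} with $F=\emptyset$ and $q=Ck$, and by \eqref{eq:closeLp},
\[
f_i\leq R_i+\eta_i,\qquad R_i=Ck^\kappa\langle B_i\rangle,\qquad\|\eta_i\|_2\leq C.
\]
In particular $\|f_{i_0}\|_2\leq Ck^\kappa L^{\theta k}$. For $i>i_0$ we use $\|f_i\|_2\leq(R_i\|f_i\|_1)^{1/2}+C$. Outside $B_{i-1}$ we have $\E U\leq\nu w(L^{i-1})$, so Lemma \ref{lm:basic} gives $\E\|f_i\|_1\leq C\langle B_i\rangle L^{-ai}$. By \eqref{eq:collar},
\[
\big(\E\|f_i\|_2^2\big)^{1/2}\leq Ck^\kappa L^{(d-a/2)i+\theta(k-i)}+C\leq Ck^\kappa L^{\vartheta k}.
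\]
Summing over $i$ proves \eqref{eq:outside}.
\end{proof}

We recall two facts about partial sums $\Sigma_n$ of i.i.d.\ centred square integrable variables $X_i$ in a separable real Hilbert space. Write $\ell(n)=\log\log(n\vee e^e)$. By \cite[Theorem 2.3]{Cu}, where the maximal inequality for i.i.d.\ variables is attributed to Pisier,
\begin{equation}\label{eq:LIL}
\E\sup_n\frac{\|\Sigma_n\|}{\sqrt{n\ell(n)}}\leq C\big(\E\|X_1\|^2\big)^{1/2},\qquad
\limsup_n\frac{\|\Sigma_n\|}{\sqrt{2n\ell(n)}}=\sup_{\|\psi\|=1}\big(\E\langle\psi,X_1\rangle^2\big)^{1/2}\quad\text{a.s.}
\end{equation}
For real variables the upper limit of $\Sigma_n/\sqrt{2n\ell(n)}$ is unchanged along any subsequence with $\inf_j n_j/n_{j+1}>0$ \cite{Gut}. By projecting onto countably many $\psi$, the equality in \eqref{eq:LIL} therefore also holds along $n=N^j$.

\begin{theorem}\label{th:rate}
Let $\cK$ and $\phi$ be as in Theorem \ref{th:main}. Let $W$ be homogeneous with $w(r)=O(r^{-a})$, $a>0$, and let $\vartheta=\max(\theta,d-a/2)$.
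\begin{itemize}
\item[(a)] For all $M\geq1$,
\[
\big(\E\|\Lambda_M^\#-\Lambda\|_2^2\big)^{1/2}\leq C\big(N^{-M/2}+M^\kappa L^{(\vartheta-d)M}\big).
\]
\item[(b)] Let $\vartheta<d/2$; on a nested fractal this means $a>d$. Then $N^{M/2}(\Lambda_M^\#-\Lambda)$ converges in law in $L^2(0,E)$ to a centred Gaussian variable $G$, the same for both boundary conditions. Almost surely,
\[
\limsup_{M\to\infty}\frac{N^{M/2}\|\Lambda_M^\#-\Lambda\|_2}{\sqrt{2\log M}}=\sigma:=\sup_{\|\psi\|_2=1}\big(\E\langle\psi,G\rangle^2\big)^{1/2}.
\]
\item[(c)] If in addition $\int_{\cK_{k_0}}W(x,y)\,m(\rd y)>0$ for a.e.\ $x\in\cK_{k_0}$, then $\sigma>0$, for every $E>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We may assume $M>k_0$. Put $\rho_j=(\E\|D_{\cK_j}\|_2^2)^{1/2}$. Since $\bar\Lambda_j-\bar\Lambda_{j-1}=N^{-j}\E D_{\cK_j}$, we have $\|\Lambda-\bar\Lambda_M\|_2\leq\sum_{j>M}N^{-j}\rho_j$. Define
\[
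\zeta_{M,k}=N^{-M/2}\sum_{\Delta\in\cT_k^M}(\xi_\Delta-\E\xi_\Delta),\qquad\zeta_M=\zeta_{M,M}.
\]
Lemma \ref{lm:incr} gives
\begin{equation}\label{eq:reduce}
\big(\E\|\Lambda_M^\#-\Lambda-N^{-M/2}\zeta_M\|_2^2\big)^{1/2}\leq CM^\kappa L^{(\vartheta-d)M}.
\end{equation}
By \eqref{eq:tele} and independence within each level,
\begin{equation}\label{eq:levels}
\big(\E\|\zeta_M-\zeta_{M,k}\|_2^2\big)^{1/2}\leq\sum_{j=k+1}^MN^{-j/2}\rho_j\leq C\sum_{j=k+1}^Mj^\kappa L^{(\vartheta-d/2)j}.
\end{equation}
Also $\E\|\zeta_{M,k_0}\|_2^2\leq C$. The last sum is bounded if $\vartheta<d/2$, and is at most $M^{\kappa+1}L^{(\vartheta-d/2)M}$ otherwise. This proves (a).

(b) By \eqref{eq:reduce}, the second moments of $N^{M/2}(\Lambda_M^\#-\Lambda)-\zeta_M$ are summable. So it suffices to study $\zeta_M$. Put $\varepsilon_k=\sum_{j>k}N^{-j/2}\rho_j$, which tends to zero.

For fixed $k$, the central limit theorem in Hilbert space shows that $\zeta_{M,k}$ converges in law to a centred Gaussian $G_k$ with the covariance of $\zeta_k$. By \eqref{eq:levels}, the quadratic Wasserstein distance between the laws of $G_k$ and $G_{k'}$ is at most $\varepsilon_k+\varepsilon_{k'}$. So these laws converge in that distance to the law of a centred Gaussian $G$. By \eqref{eq:levels} again, $\zeta_M\to G$ in law.

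Let $\sigma_k$ be defined like $\sigma$, with $G_k$ in place of $G$. Then $\sigma_k\to\sigma$. Enumerate the cells of each level so that, for every $M$, those in $\cK_M$ come first. The equality in \eqref{eq:LIL}, along $n=N^{M-k}$, gives
\[
\limsup_{M\to\infty}\frac{\|\zeta_{M,k}\|_2}{\sqrt{2\log M}}=\sigma_k\qquad\text{a.s.}
\]
The inequality in \eqref{eq:LIL}, applied to each level $j>k$ in \eqref{eq:tele}, gives
\[
\E\sup_{M>k}\frac{\|\zeta_M-\zeta_{M,k}\|_2}{\sqrt{\log M}}\leq C\varepsilon_k.
\]
Letting $k\to\infty$ completes the proof of (b).

(c) For the system $(Z,\partial\cK_M,V)$ put $\cR_V=E\int_0^\infty e^{-Et}T_t\,\rd t$ and
\[
\Phi(V)=\tr(\cR_V-\tfrac12)_+=\int_0^E\frac{E}{(E+\lambda)^2}\,n_{\cK_M}(V)(\lambda)\,\rd\lambda.
\]
Since $\sigma_M\to\sigma$, it suffices to show that $\Var\Phi(V_{\cK_M})\geq cN^M$ for large $M$. In the operator order, $\cR_V$ decreases in $V$ and $0\leq\cR_V\leq E/(E+V)$. For bounded $V$ this is the operator monotonicity of the inverse, and the general case follows by monotone convergence.

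We first claim that if $V'\leq V$ and a unit vector $u$ satisfies
\begin{equation}\label{eq:test}
\langle u,\cR_{V'}u\rangle\geq0.99,\qquad\langle u,\cR_Vu\rangle\leq0.01,
\end{equation}
then $\Phi(V')\geq\Phi(V)+1/4$. Let $P=\1_{(1/2,1]}(\cR_V)$ and $v=u-Pu$. Then $\|Pu\|^2\leq0.02$ and $0\leq P+v\otimes v\leq1$. Hence
\[
\Phi(V')\geq\tr\big((P+v\otimes v)(\cR_{V'}-\tfrac12)\big)\geq\Phi(V)+\langle v,(\cR_{V'}-\tfrac12)v\rangle\geq\Phi(V)+0.49-\sqrt{0.02},
\]
which proves the claim.

Let $\Delta\in\cT_k^M$ and $u=N^{-k/2}\1_\Delta$. Let $V=V_{\cK_M}$, and let $V'$ be created by the points in $\cK_M\setminus\Delta$. Put $r=L^{k/2}$. Keeping only the paths that start outside $\Delta[2r]$ and move by less than $r$, we get for the semigroup with potential $V'$
\[
1-\E\langle u,T_tu\rangle\leq N^{-k}m(\Delta[2r])+\sup_x\pr_x\Big[\sup_{s\leq S_t}|Z_s-x|\geq r\Big]+t\nu w(r).
\]
For each $t$ the right side tends to zero as $k\to\infty$, uniformly in $M$ and $\Delta$. So we can fix $k\geq k_0$ such that the first inequality in \eqref{eq:test} has probability at least $1/2$. This event depends only on the points outside $\Delta$.

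The second inequality holds on the event $\mathcal A_\Delta=\{\langle u,E(E+V_\Delta)^{-1}u\rangle\leq0.01\}$, which depends only on the points in $\Delta$. Its probability does not depend on $\Delta$. It is positive, because by the hypothesis of (c) the potential of $n$ independent uniform points of $\Delta$ tends to infinity a.e.\ on $\Delta$ as $n\to\infty$, almost surely.

Let $\Phi_\Delta$ be the conditional expectation of $\Phi(V_{\cK_M})$ given the points in $\Delta$. By the claim and the monotonicity of $\Phi$, its value on $\{\mu(\Delta)=0\}$ exceeds its values on $\mathcal A_\Delta$ by at least $1/8$. By orthogonality,
\[
\Var\Phi(V_{\cK_M})\geq\sum_{\Delta\in\cT_k^M}\Var\Phi_\Delta\geq\frac{N^{M-k}}{64}\,e^{-\nu N^k}\,\qpr[\mathcal A_{\cK_k}].\qedhere
\]
\end{proof}

\subsection{Uniform convergence}
On fractals $\Lambda$ may have jumps, so uniform convergence does not follow from vague convergence. Part (b) below uses monotonicity to rule out jumps, in the spirit of \cite{BoK}. The regularizing effect of long-range interactions was studied by Chulaevsky \cite{Ch}.

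\begin{theorem}\label{th:unif}
In each of the following cases, $\|\Lambda_M^\#-\Lambda\|_\infty\to0$ almost surely.
\begin{itemize}
\item[(a)] $\cK$ is a nested fractal, $\phi(\lambda)=\lambda$, and $W$ is homogeneous and vanishes for $|x-y|>r_0$, for some $r_0$. In this case $\E\|\Lambda_M^\#-\Lambda\|_\infty\leq CN^{-M/2}$.
\item[(b)] The hypotheses of Theorem \ref{th:main} hold, and $W(x,y)\geq c(1+|x-y|)^{-\beta}$ for some $\beta>0$. In this case $\Lambda$ is locally H\"older continuous.
\end{itemize}
\end{theorem}

The rate in (a) is optimal, by Theorem \ref{th:rate}(c).

\begin{proof}
(a) Here $S_t=t$. By the strong Markov property, additional killing on a finite set $F$ changes $\cR_Vf$ by a function that depends linearly on the values of $\cR_Vf$ on $F$. So the resolvent of any system changes by an operator of rank at most $|F|$, and its counting function changes by at most $|F|$ at every energy.

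The points outside a cell $\Delta$ affect the potential in $\Delta$ only on $\Delta[r_0]$, which lies in boundedly many $0$-cells. Killing at their vertices splits these cells off, and each of them carries at most $C$ eigenvalues in $[0,E]$. Consequently,
\[
\|D_\Delta\|_\infty\leq C,\qquad\|n_M^\#(V^\omega)-\xi_{\cK_M}\|_\infty\leq C,\qquad\|\bar\Lambda_M-\Lambda\|_\infty\leq CN^{-M}.
\]
For the last bound, note that $\|\bar\Lambda_j-\bar\Lambda_{j-1}\|_\infty\leq CN^{-j}$. The locally uniform limit is right-continuous, so it equals $\Lambda$.

Let $D_1,\dots,D_n$, $n=N^{M-j}$, be the functions $D_\Delta$, $\Delta\in\cT_j^M$. Let $v(\lambda)\leq CN^j$ be the average of their total variations on $[0,\lambda]$. Then
\[
\frac1n\sum_i|D_i(\lambda)-D_i(\lambda')|^2\leq C|v(\lambda)-v(\lambda')|.
\]
So in the empirical $L^2$ metric, $[0,E]$ is covered by $2+CN^j\varepsilon^{-2}$ balls of radius $\varepsilon$. Symmetrization and Dudley's entropy bound \cite[Lemma 2.3.1 and Corollary 2.2.8]{VW} give
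\[
\E\Big\|\sum_i(D_i-\E D_i)\Big\|_\infty\leq C\sqrt n\Big(1+\int_0^C\sqrt{\log(2+CN^j\varepsilon^{-2})}\,\rd\varepsilon\Big)\leq C\sqrt{jN^{M-j}}.
\]
The same argument applies to the functions $\xi_\Delta$ of level $k_0$. Summing over the levels in \eqref{eq:tele} proves the stated bound, which is summable in $M$.

(b) Choose $c$ so that $s_k=cL^{-\beta k}\leq1$ is a lower bound for $W$ on $\Delta\times\Delta$, for all $k$-cells $\Delta$ and $k\geq1$. Apply Corollary \ref{cor:dec} at each level $j=M,\dots,k+1$ with $q=C_1j$ and $C_1$ large. It shows that $n_M^\#(V^\omega)$ and $\sum_{\Delta\in\cT_k^M}n_\Delta(V^\omega)$ are $(s_k/4,\,Ck^\kappa L^{(\theta-d)k}N^M)$-close.

Realize the Poisson points in $\Delta$ as the first $\mu(\Delta)$ terms of an independent sequence of uniform points. Condition on this sequence and on the points outside $\Delta$. Each added point raises every eigenvalue counted by $n_\Delta(V^\omega)$ by at least $s_k$; missing eigenvalues are set equal to $+\infty$. So the $i$-th eigenvalue lies in a given half-open interval of length $s_k$ for at most one value of $\mu(\Delta)$. This has probability at most $CN^{-k/2}$. Only the indices $i\leq CN^k$ matter below $E$.

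Hence, for every open interval $I\subset(-1,E-1)$ of length $s_k/2$,
\[
l(I)\leq\liminf_{M\to\infty}\E\,l_M^\#(I)\leq C\big(N^{-k/2}+k^\kappa L^{(\theta-d)k}\big).
\]
As $E$ is arbitrary, $\Lambda$ is locally H\"older continuous and $\Lambda(0)=0$. Monotone functions that converge pointwise to a continuous function converge locally uniformly.
\end{proof}

\section{Examples of profile functions}\label{sec:ex}

We first show that Theorem \ref{th:main} contains \cite[Theorem 3.2]{KP}.

\begin{example}\label{ex:KP}
Let $\cK$ be the Sierpi\'nski gasket, and let $\pi_M:\cK\to\cK_M$ be the folding maps of \cite{KP}. They satisfy $\pi_k\circ\pi_M=\pi_k$ for $k\leq M$, and $\iota=(\pi_k|_\Delta)^{-1}$ is an admissible isometry for each $k$-cell $\Delta$. Condition (W2) amounts to $\int^\infty w(r)\,\rd r/r<\infty$ at large distances, so it implies \textbf{(T)}. Condition (W3) says that for all large $M$,
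\[
\sum_{y'\in\pi_M^{-1}(y)}W(\pi_Mx,y')\leq\sum_{y'\in\pi_M^{-1}(y)}W(\pi_{M+1}x,y'),\qquad x\in\cK,\ y\in\cK_M.
\]
Let $k$ be large. Each fibre of $\pi_k$ is a disjoint union of fibres of $\pi_M$ for $M\geq k$. So $\sum_{y'\in\pi_k^{-1}(y)}W(\pi_Mx,y')$ is nondecreasing in $M\geq k$. Since $\pi_Mx=x$ for large $M$, we get
\[
W(x,y)\leq W(\iota x,\iota y)+\sum_{y'\in\pi_k^{-1}(y)\setminus\Delta}W(\iota x,y'),\qquad x,y\in\cK_k.
\]
The integral of the last sum over $y\in\cK_k$ is at most $w(r)$ unless $\iota x\in\Delta[r]$. Thus $\delta_k\leq C(2^{-k}r)^d+w(r)$ for all $r\geq1$, and \textbf{(H)} holds. Condition (W1) has not been used.
\end{example}

\begin{example}\label{ex:radial}
On any of our spaces let $W(x,y)=f(|x-y|)$, with $f:[0,\infty)\to[0,\infty]$ Borel. This profile is homogeneous and symmetric. It satisfies \textbf{(T)} as soon as, for large $r$, $f$ has a nonincreasing majorant $\bar f$ with $\int^\infty\bar f(r)r^{d-1}\,\rd r<\infty$.

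If $f$ is nonincreasing and $\int^\infty f(r)r^{d-1}\,\rd r=\infty$, then $\int1\wedge f(|y|+n)\,m(\rd y)=\infty$ for every $n$. So $V^\omega\equiv\infty$ almost surely, and $l=0$. The IDS therefore exists for every nonincreasing $f$.

For $f(r)=(1+r)^{-\beta}$ with $\beta>d$, the convergence is locally uniform for every unbounded $\phi$, and Theorem \ref{th:rate} applies with $a=\beta-d$. If $\cK$ is nested and $\beta>2d$, the fluctuations are Gaussian and $\sigma>0$.
\end{example}

The last two examples show what cannot be improved. In both, $\cK$ is the gasket, so $L=2$ and $N=3$.

\begin{example}
The second part of \textbf{(T)} cannot be omitted. Let $\phi(\lambda)=\lambda$, and choose $A_j\subset\cK_j\setminus\cK_{j-1}$ with $m(A_j)=1/j$. Put
\[
W(x,y)=\sum_{j\geq1}\1_{\cK_j\setminus\cK_{j-1}}(x)\1_{A_j}(y).
\]
Then $w(r)=O(1/\log r)$, condition \textbf{(H)} holds, and $\E[V^\omega]_{\cK_M}\to0$. By Corollaries \ref{cor:dec} and \ref{cor:cont}, $\Lambda_M^\#$ converges in probability in $L^1(0,1)$ to the free IDS $\Lambda^0$, which is positive on $(0,1)$ \cite{FS}.

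However, almost surely $\mu(A_M)\geq1$ for infinitely many $M$. For such $M$ we have $V^\omega\geq1$ on two of the three children of $\cK_M$, so $\int_0^1\Lambda_M^\#\leq\frac13\int_0^1\Lambda^0+o(1)$. Hence, almost surely, $l_M^\#$ does not converge.
\end{example}

\begin{example}\label{ex:sharp}
Let $a>0$, and let $\phi$ be any unbounded Laplace exponent. For a cell $\Delta$ of level $i^2$, $i\geq1$, let $\Delta_*$ be the interior of the $(i^2-i)$-cell at its lower left corner. Let $\Delta^*$ be the interior of the $0$-cell at its top corner. Put
\[
W(x,y)=\sum_{i\geq1}2^{-ai^2}\sum_{\Delta\text{ of level }i^2}\1_{\Delta_*}(x)\1_{\Delta^*}(y).
\]
Since $\Delta_*$ and $\Delta^*$ lie in different children of $\Delta$, the profile is homogeneous under translations. Also $w(r)=O(r^{-a})$.

Let $M=j^2-j$ with $j\geq2$. On $\cK_M^\circ$ the terms $i\geq j$ contribute the constant
\[
s_j=\sum_{i\geq j}2^{-ai^2}\mu\big((\cK_{i^2})^*\big).
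\]
The terms $i<j$ affect a proportion at most $\sum_{i\geq1}3^{-i}=1/2$ of the $0$-cells. So $V^\omega=s_j$ in the interiors of at least half of the $0$-cells of $\cK_M$.

There is $\lambda_0>0$ such that each $0$-cell supports an eigenfunction, with eigenvalue $\lambda_0$, of the nonnegative Laplacians on $\cK$ and on every $\cK_M$ containing that cell \cite{FS,BK}. Hence $l_M^\#$ has an atom of mass at least $1/2$ at $\phi(\lambda_0)+s_j$. Fix $E>\phi(\lambda_0)$.

\emph{The convergence is not uniform.} Almost surely, $s_j>0$ for all $j$ and $s_j\to0$. Uniform convergence on $[0,E]$ would give $l$ infinitely many atoms of mass at least $1/4$ in $[0,E]$, which is impossible.

\emph{The exponent $a/2$ is optimal.} Change $\mu((\cK_{j^2})^*)$ from $0$ to $1$, keeping the other points. This translates $\Lambda_M^\#$ by $2^{-aj^2}$. The two functions differ by at least $1/2$ on an interval of length $2^{-aj^2}$, which lies in $(0,E)$ with probability tending to one. In that case one of them is at distance at least $\frac142^{-aj^2/2}$ from $\Lambda$. So along $M=j^2-j$,
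\[
\big(\E\|\Lambda_M^\#-\Lambda\|_2^2\big)^{1/2}\geq c\,2^{-aj^2/2}=L^{-aM/2-O(\sqrt M)}.
\]
This matches the exponent in Theorem \ref{th:rate}(a) for $a\leq d$. The lower bound holds with probability bounded away from zero, so for every $a<d$ the central limit theorem of Theorem \ref{th:rate}(b) fails for this profile.
\end{example}

\end{document}
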